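\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\gw}{\mathcal T^{\mathbf{gw}}}
\newcommand{\gwn}{\gw_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Joint Poisson approximation of fringe subtree counts\\
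in conditional Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint law of the fringe subtree counts of a whole family of trees in
$\gwn$, a critical Galton-Watson tree of size $n$ whose offspring distribution is
attracted to a stable law of index in $(1,2]$. When no tree of the family is a
fringe subtree of another, we determine up to constant factors the total variation
distance to independent Poisson variables. There is no restriction on the number of
trees, their sizes or their expected counts. The distance tends to zero if and only
if the copies cover $o(n)$ nodes in expectation. For nested families we give a
compound Poisson approximation. As an application, the counts of all trees with
sizes in $[k,k+w]$ are jointly asymptotically compound Poisson if and only if
$w=o(k)$. Finally, we show that criticality alone is not enough, even for one tree.
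\end{abstract}

\section{Introduction}

In this paper, we ask how much of the fringe of a conditional Galton-Watson tree can
be replaced, all at once, by independent Poisson variables. Cai and Devroye
\cite{CD} showed that this can be done for a single count of large fringe subtrees.
We treat the vector of counts of a family of trees, whose dimension may be
exponential in $n$, and we find the point at which the approximation breaks down.

All trees are rooted and ordered. The \emph{fringe subtree} at a node consists of
the node and its descendants. A fringe subtree equal to $T$ is a \emph{copy} of $T$,
and $N_T(T')$ is the number of copies of $T$ in $T'$. Let $\gw$ be a Galton-Watson
tree with offspring distribution $\xi$, and let $\gwn$ be $\gw$ given $|\gw|=n$. We
only consider $n$ for which this event has positive probability.

\begin{condition}\label{cond}
We have $\E\xi=1$, and $\xi$ is in the domain of attraction of a non-degenerate
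stable law of index $\alpha\in(1,2]$.
\end{condition}

This includes every critical $\xi$ with $0<\Var\xi<\infty$. We use the following
notation.
\begin{itemize}[label=$\cdot$,leftmargin=*,itemsep=0pt]
\item $p_i:=\Prob(\xi=i)$, and $h:=\gcd\{i:p_i>0\}$ is the span.
\item $a_m$ is a non-decreasing norming sequence for sums of $m$ copies of $\xi$,
with $a_0=1$. It varies regularly with index $1/\alpha$. For finite variance,
$a_m=\sqrt m$ for $m\ge1$.
\item $\pi$ is the law of $\gw$. A tree $T$ is \emph{possible} if $\pi(T)>0$, and
$\cS_k$ is the set of possible trees of size $k$.
\item A \emph{family} $\cA$ is a finite set of possible trees, called its members.
It is \emph{non-nested} if no member is a fringe subtree of another.
\item $\bN_\cA:=(N_T(\gwn))_{T\in\cA}$.
\item $\bM_\cA:=(M_T)_{T\in\cA}$, where $M_T$ counts the \emph{maximal} copies of
$T$ in $\gwn$, those that lie in no larger copy of a member. For non-nested
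families $\bM_\cA=\bN_\cA$.
\item $\rho=\rho(\cA):=n^{-1}\sum_{T\in\cA}|T|\,\E M_T$ is the expected fraction of
the nodes that are covered by copies of members.
\item $\Po(\lambda)$, for a vector $\lambda$, is the law of independent Poisson
variables with these means.
\item $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are positive and depend
only on $\xi$, unless we say otherwise.
\end{itemize}

Under finite variance, the main theorem of \cite{CD} says that
\begin{equation}\label{eq:CD}
\sup_{T\in\cS_k}\dtv\bigl(N_T(\gwn),\Po(n\pi(T))\bigr)\to0
\qquad\text{if }k\to\infty,\ k=o(n).
\end{equation}
The same is stated there, with a sketch of proof, for the total count of any subset
of $\cS_k$. Our main result gives the order of the joint distance for every
non-nested family and every $n$.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}. Let $\cA$ be a non-nested family. Put
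\[
\lambda_T:=\E N_T(\gwn),\qquad \Lambda:=\sum_{T\in\cA}\lambda_T,\qquad
b_T:=\min\Bigl\{1,\frac{|T|}{n}\min(\Lambda,\sqrt\Lambda)\Bigr\},
\]
\begin{equation}\label{eq:delta}
\delta:=\max\Bigl\{\sum_{T\in\cA}\lambda_Tb_Tf_T:\ 0\le f_T\le1,\
\sum_{T\in\cA}\lambda_Tf_T^2\le1\Bigr\}.
\end{equation}
Then
\begin{equation}\label{eq:main}
c\,\delta\le\dtv\bigl(\bN_\cA,\Po(\lambda)\bigr)\le C\delta ,
\end{equation}
and
\begin{equation}\label{eq:rho}
\tfrac12\rho\min(1,\Lambda)\le\delta\le C\sqrt{\rho\log(e/\rho)}.
\end{equation}
Therefore, for any sequence of non-nested families $\cA_n$, the distance tends to
zero if and only if $\rho(\cA_n)\to0$.
\end{theorem}

The last statement follows because $\Lambda\ge\rho$. The quantity $\delta$ is
usually easy to evaluate. It is at most $(\sum\lambda_Tb_T^2)^{1/2}$, with equality
when this number is at least $\max b_T$. So for large counts the distance is
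governed by the quadratic mean of the sizes, whereas $\rho$ involves their
arithmetic mean. If the sizes are within a bounded factor of each other, then
$\delta\asymp\rho\min(1,\Lambda)$.

In a nested family, a copy of one member forces copies of others. Since
$N_T(\gwn)=\sum_{T'\in\cA}M_{T'}N_T(T')$, a Poisson approximation of $\bM_\cA$ is
a compound Poisson approximation of $\bN_\cA$. The natural intensities $\mu(T)$
solve the triangular system
\begin{equation}\label{eq:mu}
\pi(T)=\sum_{T'\in\cA}\mu(T')N_T(T'),\qquad T\in\cA .
\end{equation}
They are positive, as we show in Section \ref{sec:nested}. Let $\ell(T)$ be the size
of the largest member that contains a copy of $T$, and put
$\mu_i:=\sum_{T\in\cA}\ell(T)^i\mu(T)$. For non-nested families, $\mu=\pi$ and
$\ell(T)=|T|$. Define $\theta=\theta_n$ by letting $\theta p_0n$ be the expected
number of leaves of $\gwn$. We will see that $\theta=1+O(n^{-1/2})$.

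\begin{theorem}\label{thm:general}
Assume Condition \ref{cond}. For every family of trees of size at most $n/3$,
\[
\dtv\bigl(\bM_\cA,\Po(\theta n\mu)\bigr)\le C\sqrt{\mu_0\mu_2}.
\]
If $\theta$ is replaced by $1$, the bound increases by at most $C\sqrt{\mu_0}$.
\end{theorem}

Since $\pi(\cS_k)=O(1/(ka_k))$, taking $\cA=\cS_k$ gives
\[
\dtv\bigl(\bN_{\cS_k},\Po(n\pi)\bigr)\le C/a_k\qquad(k\le n/3),
\]
which contains \eqref{eq:CD} and its version for sets. For trees of comparable
sizes, the covering criterion survives nesting. When it fails, no other compound
Poisson law can do better.

\begin{theorem}\label{thm:comparable}
Assume Condition \ref{cond} and fix $D\ge1$. Let $\cA_n$ be families with sizes in
$[k_n,Dk_n]$ and at most $n/3$. The following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\rho(\cA_n)\to0$.
\item $\dtv(\bM_{\cA_n},\Po(n\mu))\to0$.
\item $\dtv(\bN_{\cA_n},\sQ_n)\to0$ for some compound Poisson laws $\sQ_n$ on
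$\mathbb N_0^{\cA_n}$.
\end{enumerate}
\end{theorem}

In particular, the counts of all trees with sizes in $[k,k+w]$ are asymptotically
compound Poisson exactly when $w=o(k)$; see Corollary \ref{cor:window}. This is a
counterpart of the theorem of Arratia and Tavar\'e \cite{AT} that the numbers of
cycles of lengths $1,\dots,b$ in a random permutation of $n$ points are
asymptotically independent Poisson exactly when $b=o(n)$.

One might hope that $\E\xi=1$ is the only hypothesis needed. This is false.

\begin{theorem}\label{thm:counter}
There are a distribution $\xi$ with $\E\xi=1$, integers $n_j$ and trees $T_j$ such
that $|T_j|\to\infty$, $|T_j|=o(n_j)$, the copies of $T_j$ cover $o(n_j)$ nodes of
$\gw_{n_j}$ in expectation, and
$\inf_{\lambda\ge0}\dtv(N_{T_j}(\gw_{n_j}),\Po(\lambda))\ge1/3$ for all $j$.
\end{theorem}

For a fixed finite family, Aldous \cite{A} proved a law of large numbers, and Janson
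\cite{J16} proved joint asymptotic normality under finite variance. The journal
version \cite{CD17} of \cite{CD} replaces subtree switching by a conditional
binomial argument. Berzunza Ojeda, Holmgren and Janson \cite{BHJ} studied growing
fringe subtrees in trees with given degrees. They obtained total variation bounds
for the count of one tree, and extensions to offspring distributions of infinite
variance. Kortchemski and Vetter \cite{KV} work under Condition \ref{cond} with the
total count of a family that satisfies microscopicity and non-clustering
assumptions. They prove Poisson approximation when the mean is bounded and a law of
large numbers when it diverges. These results for growing trees concern one count at
a time.

Our upper bounds come from expanding a generating function around a Poisson law in a
convolution algebra. For independent summands this method is due to Kerstan
\cite{K}, and to Roos \cite{R} in several dimensions. Here it must also handle
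copies that exclude or contain each other, and the conditioning on the size. Nested
copies are controlled with the spine of Aldous's limit tree \cite{A}. The lower
bounds come from a deficit in a variance, in the spirit of \cite[Chapter 3]{BHJ92}.

\begin{remark}
For nested families with widely different sizes, $\rho\to0$ does not imply (ii) of
Theorem \ref{thm:comparable}; see the example in Section \ref{sec:comparable}. For
such families we have the sufficient condition of Theorem \ref{thm:general}, but not
a necessary and sufficient one.
\end{remark}

Theorem \ref{thm:general} is proved in Section \ref{sec:general} and Theorem
\ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:comparable} contains
Theorem \ref{thm:comparable} and applications, and Section \ref{sec:counter} proves
Theorem \ref{thm:counter}. We close with open questions.

\section{Notations and Preliminaries}

Condition \ref{cond} is in force until the end of Section \ref{sec:comparable}.

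\subsection{Conditional Galton-Watson trees}

We identify a tree with its preorder degree sequence, a word with letters in
$\mathbb N_0$. In any word, a \emph{copy} of $T$ is a block of consecutive letters
that spells $T$. Two copies of trees are disjoint unless one is a fringe subtree of
the other. Possible trees have size $\equiv1\pmod h$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Put
$W_m:=\sum_{i\le m}(\xi_i-1)$ and $P_m(j):=\Prob(W_m=j)$. We use the cycle lemma in
the following form; see \cite[Section 15]{J12}.

\begin{lemma}\label{lem:cycle}
A word of $n$ letters with sum $n-1$ has exactly one rotation that is a tree, and
the fringe subtrees of this tree are the copies in the cyclic word. We have
$\pi(\cS_n)=P_n(-1)/n$, and a uniform rotation of $\gwn$ is distributed as
$(\xi_1,\dots,\xi_n)$ given $W_n=-1$.
\end{lemma}

Let $g$ be the density of the limit of $W_m/a_m$; it satisfies $g(0)>0$. The local
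limit theorem \cite[Theorem 4.2.1]{IL} states that $a_mP_m(j)=hg(j/a_m)+o(1)$,
uniformly in $j\equiv-m\pmod h$. Hence $P_m(j)\le C/a_m$ for all $j$, and
$P_m(j)\ge c/a_m$ if $j\in\{0,-1\}$ and $P_m(j)>0$. By regular variation,
$a_n/a_m\le Cn/(m+1)$ for $m\le n$. The next lemma is immediate from these bounds.

\begin{lemma}\label{lem:density}
Let $j\in\{0,-1\}$ and $P_m(j)>0$. Given $W_m=j$, the law of any set of at most
$2m/3$ of the letters $\xi_1,\dots,\xi_m$ is at most $C$ times its unconditional
law.
\end{lemma}

Let $\phi(x):=\E x^\xi$ and $\psi(x):=\phi(x)/x$. For a Laurent series $Y(x)$, let
$\|Y\|$ be the sum of the absolute values of its coefficients. Then
\begin{equation}\label{eq:local}
\bigl|[x^j]\,\psi^tY\bigr|\le C\|Y\|/a_t .
\end{equation}
The second bound in the next lemma is known as the Ritt property; see \cite{Du}. We
include a proof.

\begin{lemma}\label{lem:ritt}
For integers $t\ge0$, we have $\|(1-\phi)\psi^t\|\le C(t+1)^{-1/2}$ and
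$\|(1-\psi^h)\psi^t\|\le C(t+1)^{-1}$.
\end{lemma}

\begin{proof}
Write $\phi=p_0+(1-p_0)\tilde\phi$ and expand $(1-\phi)\phi^t$ in powers of
$\tilde\phi$. Its norm is at most the sum of the absolute successive differences of
the binomial$(t,1-p_0)$ probabilities, which is $O((t+1)^{-1/2})$.

For the second bound, let $Y:=W_h/h$. This variable is centred, has span one, and
equals $-1$ with positive probability. Let $\chi$ be its characteristic function and
$\omega(s):=\E\min(s^2Y^2,|sY|)$. Then $|1-\chi(s)|$ and $|s\chi'(s)|$ are at most
$2\omega(s)$. Since $\alpha>1$, we have
$\omega(s)\asymp s^2\E[Y^2;|sY|\le1]$ near zero \cite[Section XVII.5]{F}. Together
with
\[
1-|\chi(s)|^2\ge\Prob(Y=-1)\,\E\bigl[1-\cos(s(Y+1))\bigr],
\]
this gives $|\chi|\le e^{-c\omega}$ on $[-\pi,\pi]$.

Let $t\ge2$, and define $s_t>0$ by $t\omega(s_t)=1$. As $\omega(s)/s$ is
non-decreasing, we have $t\omega(s)\ge|s|/s_t$ for $|s|\ge s_t$, and
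$\omega(s)/|s|\le\max(1,t\omega(s))/(ts_t)$ for all $s\neq0$. So
$R:=(1-\chi)\chi^t$ satisfies $|R|+s_t|R'|\le Ct^{-1}e^{-ct\omega}$, and
$\int_{-\pi}^{\pi}(|R|^2+s_t^2|R'|^2)\le Cs_t/t^2$. By the Cauchy-Schwarz inequality
and Parseval's identity, its Fourier coefficients satisfy
\[
\Bigl(\sum_j|\hat R_j|\Bigr)^2\le
\sum_j(1+s_t^2j^2)|\hat R_j|^2\ \sum_j\frac1{1+s_t^2j^2}\le\frac C{t^2}.
\]
This bounds $\|(1-\psi^h)\psi^{ht}\|$, which suffices because $\|\psi\|=1$.
\end{proof}

Splitting $\psi^t$ into three nearly equal powers and using \eqref{eq:local}, we get
\begin{equation}\label{eq:diff}
\bigl|[x^l]\,(1-\phi)^i(1-\psi^h)^j\psi^tY\bigr|
\le C\|Y\|(t+1)^{-i/2-j}/a_t\qquad(i+j\le2).
\end{equation}

Let $\theta(k):=P_{n-k}(0)/P_n(-1)$. By Lemma \ref{lem:cycle},
$\E N_T(\gwn)=n\pi(T)\theta(|T|)$, and in particular $\theta=\theta(1)$. Consider
positive integers $k_1,\dots,k_r$ with $\theta(k_i)>0$, so that
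$k_i\equiv1\pmod h$. With $K:=\sum k_i$, define
\[
\Psi(k_1,\dots,k_r):=\frac{(n-K+r-1)!}{(n-K)!\,n^{r-1}}\cdot
\frac{P_{n-K}(r-1)}{P_n(-1)}\cdot\prod_{i=1}^r\frac1{\theta(k_i)},
\]
and $\Psi:=0$ if $K>n$. For finite variance, estimates close to the following ones
are in \cite[Lemmas 5.2 and 6.2]{J16}.

\begin{lemma}\label{lem:psi}
For such integers the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\theta(k)\ge c$ and $\theta=1+O(n^{-1/2})$. If $k\le n/2$, then
$\theta(k)=\theta+O(k/n)$.
\item $|\Psi(k_1,\dots,k_r)-1|\le C^rK/n$ for $r\ge2$.
\item $\Psi(k,k')\le1-c(k+k')/n$ if $n$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ divides $l$, then $1-\psi^l$ is $1-\psi^h$ times a series of norm $l/h$. We
use this with \eqref{eq:diff} throughout.

(i) The lower bound follows from the local limit theorem. The rest follows from
\[
\theta-1=\frac{[x^0](1-\phi)\psi^{n-1}}{P_n(-1)},\qquad
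\theta(k)-\theta=\frac{[x^0](1-\psi^{k-1})\psi^{n-k}}{P_n(-1)}.
\]

(ii) For $r\ge2$ and $K\le n$,
\begin{equation}\label{eq:crude}
\Psi\le C^r\,\frac{n-K+1}{n}\,\frac{a_n}{a_{n-K}}\le C^r ,
\end{equation}
which settles $K>n/2$. Let $K\le n/2$. Then
$P_{n-K}(r-1)=P_{n-r}(r-1)+O(K/(na_n))$. The sequence
$P_{n-r}(r-1)=[x^{n-1}]\phi^{n-r}$, $0\le r\le n/2$, has second differences
$O(1/(na_n))$. Hence
\[
P_{n-K}(r-1)/P_n(-1)=1+r(\theta-1)+O(rK/n).
\]
By (i), $\prod\theta(k_i)=1+r(\theta-1)+O(C^rK/n)$. The first factor of $\Psi$ lies
in $[1-rK/n,1]$.

(iii) First let $K=k+k'\le n/2$. Put $U:=x^{-1}-\psi^k$ and $U':=x^{-1}-\psi^{k'}$.
Expanding $x^{-2}=(U+\psi^k)(U'+\psi^{k'})$, and then using
$U=x^{-1}(1-\phi)+\psi(1-\psi^{k-1})$ and its analogue for $U'$, we obtain
\begin{align*}
\frac{P_{n-K}(1)}{P_n(-1)}-\theta(k)\theta(k')
&=\frac{[x^{-1}]UU'\psi^{n-K}}{P_n(-1)}-(\theta(k)-1)(\theta(k')-1)\\
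&=\frac{[x^{1}](1-\phi)^2\psi^{n-K}}{P_n(-1)}-(\theta-1)^2
+O\Bigl(\frac K{n^{3/2}}+\frac{K^2}{n^2}\Bigr).
\end{align*}
Let $t:=n-K$. Fourier inversion over $[-\pi/h,\pi/h]$ gives
$[x^1](1-\phi)^2\psi^t=(hg''(0)+o(1))a_t^{-3}$. Here we use
$(1-\phi(e^{is}))^2\sim-s^2$, and dominated convergence applies because
$|\chi|\le e^{-c\omega}$ and $t\omega(1/a_t)\asymp1$. If the variance is finite,
then $g''(0)<0$. Otherwise $a_n^2/n\to\infty$. In both cases the first term in the
last line is at most $o(1/n)$. The first factor of $\Psi$ is
$1-(K-1)/n\le1-K/(2n)$. So (iii) holds for $K\le\eps n$ if $\eps$ is a small
constant.

For $K\ge(1-\eps)n$, \eqref{eq:crude} and $\alpha>1$ give $\Psi\le1/2$ if $\eps$ is
small. In the remaining range, the local limit theorem gives
\[
\Psi(k,k')=(1-K/n)^{1-1/\alpha}(1-k/n)^{1/\alpha}(1-k'/n)^{1/\alpha}+o(1)\le1-c.
\qedhere
\]
\end{proof}

\subsection{Poisson Approximation}

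Fix a family $\cA$. We identify a measure on $\mathbb N_0^\cA\times\mathbb Z$ with
its generating function in the variables $u=(u_T)_{T\in\cA}$ and $x$, and we write
$v_T:=u_T-1$. For $f\in[-1,1]^\cA$, define the submultiplicative norm
\[
\Bigl\|\sum y_{\mathbf m,j}u^{\mathbf m}x^j\Bigr\|_f
:=\sum|y_{\mathbf m,j}|\,e^{\ip f{\mathbf m}}.
\]
The bound \eqref{eq:local} holds for this norm too. For $f=0$, the norm of a
difference of two laws is twice their total variation distance. Other weights are
needed only for the lower bound in Theorem \ref{thm:main}.

Let $\mu(T)>0$ with $\mu_0=\sum\mu(T)\le1$, and put
\[
H:=\sum_T\mu(T)v_T,\qquad \beta:=\frac12\sum_T\mu(T)(e^{2f_T}-1).
\]
Then $e^{tH}=\Po(t\mu)$ and $\|e^{tH}\|_f\le e^{\beta t}$ for real $t\ge0$. The next
lemma is a weighted form of a standard smoothing estimate; compare \cite{R}.

\begin{lemma}\label{lem:smooth}
Let $j\in\{1,2\}$, $t\ge0$ and $q:\cA^j\to\mathbb R$. Summing over
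$\bT=(T_1,\dots,T_j)$, we have
\[
\Bigl\|e^{tH}\sum_\bT q(\bT)\prod_i\mu(T_i)v_{T_i}\Bigr\|_f\le
\frac{Ce^{\beta t}}{(t+1)^{j/2}}\Bigl(\sum_\bT q(\bT)^2\prod_i\mu(T_i)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $t\le1$, use $\|v_T\|_f\le e+1$ and the Cauchy-Schwarz inequality. Let $t>1$.
The densities of the signed measures $e^{tH}\prod_Tv_T^{r_T}$ with respect to
$e^{tH}$ are products of Charlier polynomials. They are orthogonal in
$L^2(e^{tH})$, with squared norms $\prod_Tr_T!/(t\mu(T))^{r_T}$. So the density of
the measure in the lemma has squared norm at most
$j!\,t^{-j}\sum q(\bT)^2\prod\mu(T_i)$. The weight $e^{\ip f{\mathbf m}}$ has norm
$e^{\beta t}$ in the same space. Apply the Cauchy-Schwarz inequality.
\end{proof}

A variance deficit rules out every compound Poisson approximation.

\begin{lemma}\label{lem:cp}
For each $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. If $R$
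takes values in $\mathbb N_0$, $\E R=\Lambda\ge\eta$ and $\Var R\le(1-\eta)\Lambda$,
then $\dtv(R,\sQ)\ge c_\eta$ for every compound Poisson law $\sQ$ on $\mathbb N_0$.
\end{lemma}

\begin{proof}
Let $\sQ$ have characteristic function $e^{\Phi(s)}$, where
$\Phi(s)=\sum_{j\ge1}\kappa_j(e^{ijs}-1)$ and $\kappa_j\ge0$. Suppose that the
distance is at most $\eps^3$, with $\eps$ small. For
$0\le s\le s_0:=\eps/\sqrt\Lambda$, we have
$|e^{\Phi(s)-i\Lambda s}-1|\le(1-\eta)\Lambda s^2/2+2\eps^3$. By continuity,
$|\Phi(s)-i\Lambda s|\le(1-\eta)\Lambda s^2/2+O(\eps^3)$. Averaging the real and
imaginary parts over $[0,s_0]$ gives
\[
\sum_j\kappa_j\Bigl(1-\frac{\sin js_0}{js_0}\Bigr)\le\frac{1-\eta}6\eps^2+O(\eps^3),
\qquad
\sum_j\kappa_j\frac{1-\cos js_0}{js_0}\ge\frac{\Lambda s_0}2-O(\eps^2).
\]
For $y>0$ we have $1-(\sin y)/y\ge(1-\cos y)/3$, since $y-3\sin y/(2+\cos y)$ is
increasing. So the first sum is at least $s_0/3$ times the second, hence at least
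$\eps^2/6-O(\eps^3/\sqrt\eta)$. This is a contradiction if $\eps$ is small in terms
of $\eta$.
\end{proof}

\section{Arbitrary families of fringe subtrees}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. We find the generating function
of the maximal copies in a linear word, bound its coefficients, and expand it around
a Poisson law.

\subsection{The generating function}

Let $\bM[m]$ be the vector of counts of maximal copies of members in the linear word
$(\xi_1,\dots,\xi_m)$, and let $\nu_m:=\E[u^{\bM[m]}x^{W_m}]$. Put $\nu_m:=0$ for
$m<0$. For $T\in\cA$, let $\bM^-(T)$ count the maximal copies in $T$ with its root
removed. The following recursion is of the kind used in the cluster method of
Goulden and Jackson \cite{GJ}.

\begin{lemma}\label{lem:gf}
For $m\ge1$,
\begin{equation}\label{eq:rec}
\nu_m=\psi\nu_{m-1}+x^{-1}\sum_{T\in\cA}\pi(T)\bigl(u_T-u^{\bM^-(T)}\bigr)\nu_{m-|T|}.
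\end{equation}
Thus $\sum_m\nu_mz^m=1/(1-z\psi-x^{-1}z\Gamma(z))$, where
$\Gamma(z):=\sum_{T\in\cA}\pi(T)(u_T-u^{\bM^-(T)})z^{|T|-1}$.
\end{lemma}

\begin{proof}
Deleting the first letter changes the counts only if the word begins with a member
$T$, which is then unique. In that case one maximal copy of $T$ is replaced by the
copies counted by $\bM^-(T)$. No copy crosses the end of $T$, and the letters of $T$
contribute $-1$ to $W_m$.
\end{proof}

\subsection{Nested copies}\label{sec:nested}

Expand $u^{\bM^-(T)}=\prod(1+v_{T_i})$, listing the copies in preorder. This gives
\[
\Gamma(z)=\sum_{j\ge1}\ \sum_{\bT\in\cA^j}\gamma_\bT(z)\,v_{T_1}\cdots v_{T_j}.
\]
For $j\ge2$, the polynomial $-\gamma_\bT$ is the sum of $\pi(T)z^{|T|-1}$ over all
members $T$ and all ways to mark $j$ of the copies counted by $\bM^-(T)$, with
shapes $T_1,\dots,T_j$ in this order. For $j=1$, the polynomial $\gamma_{T_1}$ has
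the additional term $\pi(T_1)z^{|T_1|-1}$.

These are polynomials in $z^h$. For such a polynomial put
$\partial Y:=(Y(1)-Y(z))/(1-z^h)$. Let $|Y|$ be the sum of the absolute values of
its coefficients, so that $|\partial Y|\le|Y|\deg Y$.

\begin{lemma}\label{lem:kernel}
We have $\gamma_T(1)=\mu(T)>0$. For $\bT\in\cA^j$, let $\ell_*:=\min_i\ell(T_i)$.
Then $\deg\gamma_\bT<\ell_*$, and
\[
|\partial\gamma_\bT|\le C^j\prod_i\ell(T_i)\mu(T_i)\quad(j\ge1),\qquad
|\gamma_\bT|\le\frac{C^j}{\ell_*}\prod_i\ell(T_i)\mu(T_i)\quad(j\ge2).
\]
\end{lemma}

For non-nested families the lemma is trivial. In general, the point is that the
bounds involve $\mu$, which can be much smaller than $\pi$.

\begin{proof}
The bound on the degree follows from the definition of $\ell$.

\emph{The spine.} A \emph{context} is a tree with one leaf replaced by a hole. Its
size and its weight $\prod p_{\deg}$ ignore the hole. A \emph{step} is a context
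whose hole is a child of the root. The steps have total weight $\E\xi=1$. Let $J$ be
the size of a random step, and put $\tau_l:=\Prob(J>l)$. With $y(z):=\E z^{|\gw|}$,
we have $\E z^J=z\phi'(y(z))$.

Every context is a sequence of steps. By the cycle lemma, with the hole rotated to
the end, the contexts of size $m$ have total weight $P_m(0)$. Hence
\[
U(z):=\frac1{1-z\phi'(y(z))}=\sum_mP_m(0)z^m,\qquad
\sum_l\tau_lz^l=\frac1{(1-z)U(z)}.
\]
The local limit theorem and Karamata's Tauberian theorem \cite[Section XIII.5]{F}
give, for $l\ge1$,
\begin{equation}\label{eq:spine}
U(e^{-1/l})\asymp l/a_l,\qquad \tau_l\asymp a_l/l,\qquad
\sum_{i\le l}\tau_i\asymp a_l .
\end{equation}
Also $1-y(e^{-1/l})\ge c\,\Prob(|\gw|\ge l)\ge c/a_l$.

\emph{One copy.} Start from $T^{(0)}=T\in\cA$, and obtain $T^{(i)}$ by putting
$T^{(i-1)}$ into the hole of an independent random step. Say that the chain
\emph{returns} if $T^{(i)}\in\cA$ for some $i\ge1$. Decomposing at the last visit to
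$\cA$ shows that the numbers $\pi(T)\Prob(\text{no return})$ solve \eqref{eq:mu}. So
they equal $\mu(T)$.

Let $V(T)$ be the expected number of $i\ge0$ such that $|T^{(i)}|\le\ell(T)$ and the
chain has not returned by time $i$. After such a time, a step of size greater than
$\ell(T)$ makes a return impossible. These events are disjoint for different $i$, so
\begin{equation}\label{eq:green}
\mu(T)\ge\pi(T)V(T)\tau_{\ell(T)}>0,\qquad\text{and thus}\qquad
\pi(T)V(T)\le C\,\frac{\ell(T)\mu(T)}{a_{\ell(T)}}.
\end{equation}
Let $\Sigma$ be the number of nodes added up to the first return. Then
\[
\gamma_T(z)=\mu(T)z^{|T|-1}+\pi(T)z^{|T|-1}\,\E[1-z^\Sigma;\text{return}].
\]
Each step that contributes to $\Sigma$ starts at a time counted by $V(T)$ and has
size at most $\ell(T)$. By \eqref{eq:spine} and \eqref{eq:green},
\[
|\partial\gamma_T|\le|T|\mu(T)+\pi(T)V(T)\,\E[J;J\le\ell(T)]\le C\ell(T)\mu(T).
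\]

\emph{Several copies.} Let $j\ge2$. It suffices to bound $|\gamma_\bT|$. In a member
with $j$ marked copies, call a node a \emph{fork} if at least two of its children
lead to marked copies. Cut the member into three parts.

The first part is the context between the root and the fork closest to the root.
Given the fringe subtree at that fork, this context is a path of the chain stopped
on first being in $\cA$. So its total weight is at most one.

The second part consists of $j$ fringe subtrees. The $i$-th contains the $i$-th
marked copy and is rooted at a child of the nearest fork above that copy. Its total
weight is at most $\pi(T_i)V(T_i)$.

The third part is the rest. It has at most $\ell_*$ nodes, so its total weight is at
most $e$ times its generating function at $z=e^{-1/\ell_*}$. The forks and marked
copies form a plane tree with $j$ leaves and no unary node, which has at most $16^j$
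possible shapes. Each context between two consecutive forks contributes $U=U(z)$. A
fork with $d\ge2$ children leading to marked copies contributes at most
$\phi^{(d)}(y)/d!$, where $y=y(z)$. By Taylor's formula and $\phi(y)\ge y$,
\[
\frac{\phi^{(d)}(y)}{d!}(1-y)^d\le1-\phi(y)-(1-y)\phi'(y)\le\frac{1-y}{U}.
\]
There is one more fork than there are connecting contexts, and the numbers $d-1$ sum
to $j-1$. So each shape contributes at most
$U^{-1}(1-y)^{1-j}\le C^ja_{\ell_*}^j/\ell_*$. Multiply the three bounds, and use
\eqref{eq:green} and $a_{\ell_*}\le a_{\ell(T_i)}$.
\end{proof}

\subsection{The expansion}

The next lemma is the main step of both upper bounds. In it we leave a short stretch
of the cyclic word unread. This makes the word linear, and the unread letters smooth
out the conditioning on $W_n$.

\begin{lemma}\label{lem:key}
Let $D\ge1$, $1\le L\le n$, $\eps>0$, $\cB\subseteq\cA$ and $f\in[-1,1]^\cA$. Let
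$\bar\ell$ be the largest size of a member. Suppose that
\begin{gather}
n\mu_0\le DL,\qquad n\sum_T\mu(T)f_T^2\le D,\qquad
\bar\ell\le\min\bigl(n/8,\,Dn/\sqrt L\bigr),\label{eq:hypa}\\
\Bigl(\frac Ln\sum_{T\in\cB}\ell(T)^2\mu(T)\Bigr)^{1/2}
+\sqrt L\sum_{T\notin\cB}\ell(T)\mu(T)\le\eps.\label{eq:hypb}
\end{gather}
Let $n_0:=\lceil\eps n/L\rceil$ and $m:=n-n_0$. Let $\sP'$ be the law of $\bM[m]$
given $W_n=-1$. There are $\eps_0>0$ and $C$, depending only on $\xi$ and $D$, such
that for $\eps\le\eps_0$,
\[
\|\sP'-e^{\theta nH}\|_f\le C\eps\,e^{n\ip f\mu}.
\]
\end{lemma}

\begin{proof}
Constants may depend on $D$. We drop the subscript $f$ and put $G:=e^H$. The
hypotheses give $n_0\le n/4$ and
\begin{equation}\label{eq:small}
\mu_0\le\mu_1\le C\eps,\qquad \mu_0\mu_2\le C\eps,\qquad n_0\mu_0\le C\eps .
\end{equation}
They also give $n\beta=n\ip f\mu+O(1)$ and $|\beta|\le C\sqrt L/n$. Hence
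$\beta\bar\ell$, $\beta n_0$ and $\beta\sqrt n$ are bounded.

\emph{Step 1: the denominator.} Write $\Gamma(1)=H+\Gamma_2$, where $\Gamma_2$
collects the terms with $j\ge2$. Let $F:=\partial\Gamma$ and $F_2:=\partial F$, so
that
\[
\Gamma=H+\Gamma_2-(1-z^h)F,\qquad F=F(1)-(1-z^h)F_2 .
\]
Put $\zeta:=z\psi G$, $S:=1+\zeta+\dots+\zeta^{h-1}$, $\kappa_1:=z^h(\psi^h-1)$ and
$\kappa_2:=z^h\psi^h(G^h-1)$. Then $1-z^h=(1-\zeta)S+\kappa_1+\kappa_2$. Using this
twice gives
\[
(1-z^h)F=(1-\zeta)S(F-\kappa_2F_2)+\kappa_1F+\kappa_2F(1)
-\kappa_2(\kappa_1+\kappa_2)F_2 .
\]
Therefore $1-z\psi-x^{-1}z\Gamma=(1-\zeta)(1-B)-A_0-A_1$, where
\begin{align*}
B&:=-x^{-1}zS(F-\kappa_2F_2),\qquad A_0:=x^{-1}z(1-\phi)H,\\
A_1&:=-z\psi(G-1-H)+x^{-1}z\bigl(\Gamma_2-\kappa_1F-\kappa_2F(1)
+\kappa_2(\kappa_1+\kappa_2)F_2\bigr).
\end{align*}
These polynomials in $z$ have no constant term and have degree at most $\bar\ell$.
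By Lemma \ref{lem:gf}, as formal series in $z$,
\begin{equation}\label{eq:series}
\sum_i\nu_iz^i=\sum_{r,s\ge0}\binom{r+s}{s}\frac{(A_0+A_1)^rB^s}{(1-\zeta)^{r+1}} .
\end{equation}

\emph{Step 2: the factors.} For a polynomial $Y=\sum_jY_jz^j$, define
\[
\|Y\|:=\sum_je^{-\beta j}\|Y_j\|,\qquad
\sn Y:=\sum_j\max_{0\le t\le n}(t+1)e^{-\beta(j+t)}\|Y_j(\psi G)^t\|,
\]
with $t$ an integer. Then $\sn{YY'}\le\sn Y\,\|Y'\|$. We claim that
\begin{equation}\label{eq:factors}
\|B\|\le C\eps,\qquad \sn{A_0}\le C\sqrt\eps,\qquad \sn{A_1}\le C\eps .
\end{equation}
By Lemma \ref{lem:kernel} and \eqref{eq:small},
\[
\|F\|\le\sum_{j\ge1}(C\mu_1)^j\le C\eps,\qquad
\|F_2\|\le\mu_2\sum_{j\ge1}C^j\mu_1^{j-1}\le C\mu_2 .
\]
We have $\|H\|\le C\mu_0$. Moreover, $\kappa_2$ is $H$ times an element of bounded
norm, and $G-1-H$ is $H^2$ times such an element. This gives the bound on $B$.
Lemmas \ref{lem:ritt} and \ref{lem:smooth} give
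\[
\sn{\kappa_1}\le C,\qquad\sn{H^2}\le C\mu_0,\qquad \sn{(1-\phi)H}\le C\sqrt{\mu_0}.
\]
With \eqref{eq:small}, these bound $A_0$ and all terms of $A_1$ except $\Gamma_2$
and $\kappa_2F(1)$. For those two, we note that if $|q(T,T')|\le\ell(T)$, then
\begin{equation}\label{eq:pair}
\Bigl[\!\!\Bigl[\sum_{T,T'}q(T,T')\mu(T)\mu(T')v_Tv_{T'}\Bigr]\!\!\Bigr]\le C\eps .
\end{equation}
Indeed, Lemma \ref{lem:smooth} with $j=2$ bounds the part with $T\in\cB$ by
$C(\mu_0\sum_{\cB}\ell^2\mu)^{1/2}$. For each $T\notin\cB$, apply it with $j=1$ to
the sum over $T'$. This bounds the rest by
$C\sqrt{n\mu_0}\sum_{\cA\setminus\cB}\ell\mu$. Now use \eqref{eq:hypb}.

In $HF(1)$, fix $T_2,\dots,T_j$, and apply \eqref{eq:pair} with $T=T_1$ and with
$T'$ the index in $H$. In $\Gamma_2$, split the sum according to the first index $i$
with $\ell(T_i)=\ell_*$. Take $T'=T_i$, let $T$ be one other coordinate, and fix the
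remaining $j-2$. By Lemma \ref{lem:kernel},
\[
\sn{HF(1)}+\sn{\Gamma_2}\le
\eps\sum_{j\ge1}C^j\mu_1^{j-1}+\eps\sum_{j\ge2}jC^j\mu_1^{j-2}\le C\eps .
\]
This proves \eqref{eq:factors}.

\emph{Step 3: the sum.} We have $\sP'=[x^{-1}]\psi^{n_0}\nu_m/P_n(-1)$. A product
$Y=A_{i_1}\cdots A_{i_r}B^s$ in \eqref{eq:series} contributes
\begin{equation}\label{eq:term}
\frac1{P_n(-1)}\sum_{t=0}^m\binom{t+r}r[x^{-1}]\,\psi^{n_0}(\psi G)^t\,[z^{m-t}]Y .
\end{equation}
Counted with multiplicity, there are $3^N$ products with $N=r+s$ factors.

Expand $[z^{m-t}]Y$ into products of coefficients. If $r\ge1$, attach
$(\psi G)^{t'}$ to the coefficient of each of $A_{i_1},\dots,A_{i_r}$, where
$t':=\lfloor t/(2r)\rfloor$. Note that $\binom{t+r}r\le(3e(t'+1))^r$. At least
$n_0+t/2$ powers of $\psi$ remain, and we use them in \eqref{eq:local}. It follows
that \eqref{eq:term} has norm at most
\[
Ce^{\beta m}(3e)^r\,\sn{A_{i_1}}\cdots\sn{A_{i_r}}\,\|B\|^s
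\max_{t\ge(m-N\bar\ell)_+}\frac{a_n}{a_{n_0+\lceil t/2\rceil}} .
\]
If $N\le n/(2\bar\ell)$, then $t\ge n/4$ and the maximum is bounded. Otherwise
\eqref{eq:hypa} gives $N\ge5$ and $L\le CN^2$, so the maximum is at most
$Cn/n_0\le CN^2/\eps$. By \eqref{eq:factors}, all products other than $1$ and $A_0$
together contribute at most
\[
Ce^{\beta n}\Bigl(\eps+\sum_{N\ge2}(C\sqrt\eps)^N
+\frac1\eps\sum_{N\ge5}N^2(C\sqrt\eps)^N\Bigr)\le C\eps e^{\beta n}.
\]

The products $1$ and $A_0$ contribute exactly $G^m+(\theta-1)mHG^{m-1}$. Recall that
$(\theta-1)m=O(\sqrt n)$. By Taylor's formula and Lemma \ref{lem:smooth}, this sum
differs from $e^{\theta mH}$ by at most $C\mu_0e^{\beta n}$ in norm. Finally,
$\|e^{\theta nH}-e^{\theta mH}\|\le Cn_0\mu_0e^{\beta n}$. The lemma follows from
\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In a two-sided word with independent letters, a maximal copy of $T$ starts at a
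given position with probability $\mu(T)$, because these probabilities solve
\eqref{eq:mu}. This event depends on fewer than $2\ell(T)\le2n/3$ letters. By Lemma
\ref{lem:density}, its probability in the cyclic word of $\gwn$ is at most
$C\mu(T)$.

Let $\eps:=\sqrt{\mu_0\mu_2}\ge\mu_1$, which we may assume to be small. Let
$L:=\max(1,n\mu_0)$. Discard the members with $\ell(T)>n/(8\sqrt L)$. The sum of
$n\mu(T)$ over them is at most $64\eps^2$ if $L>1$, and at most $8\mu_1$ if $L=1$.
So discarding them changes the distance by $O(\eps)$. A member that contains a
retained member is retained. Hence $M_T$, $\mu(T)$ and $\ell(T)$ do not change for
the retained members.

Apply Lemma \ref{lem:key} to the retained family with $f=0$. Take $\cB$ to be the
whole family if $L>1$, and empty otherwise. This gives
$\dtv(\sP',\Po(\theta n\mu))\le C\eps$. We have $\bM[m]=\bM_\cA$ unless a maximal
copy in the cyclic word meets the last $n_0$ positions. This has probability at most
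$C(n_0\mu_0+\mu_1)\le C\eps$.

For the last statement, Lemma \ref{lem:smooth} gives
$\|e^{\theta nH}-e^{nH}\|_0\le C|\theta-1|\sqrt{n\mu_0}\le C\sqrt{\mu_0}$.
\end{proof}

\section{Non-nested families of fringe subtrees}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. Let $\cA$ be non-nested, and remove
the members with $\lambda_T=0$. Distinct copies of members are disjoint, so
$\sum|T|\lambda_T=\rho n\le n$. The same observation for a word with independent
letters gives $\sum|T|\pi(T)\le1$. Write $\sP$ for the law of $\bN_\cA$, and
$\sQ:=\Po(\lambda)$.

\subsection{Factorial and exponential moments}

There are $n(n-K+r-1)!/(n-K)!$ ways to place $r$ labelled disjoint blocks of given
lengths, with total $K\le n$, on a cycle of length $n$. By Lemma \ref{lem:cycle},
the expected number of $r$-tuples of distinct copies of $T_1,\dots,T_r$ is therefore
$\Psi(|T_1|,\dots,|T_r|)\prod\lambda_{T_i}$. Hence
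\begin{equation}\label{eq:factorial}
\sP-\sQ=\sum_{r\ge2}\frac1{r!}\sum_{\bT\in\cA^r}
\bigl(\Psi(|T_1|,\dots,|T_r|)-1\bigr)\prod_i\lambda_{T_i}v_{T_i}.
\end{equation}

\begin{lemma}\label{lem:var}
Let $n$ be large, let $f\ge0$, and put $X(\mathbf m):=\ip f{\mathbf m-\lambda}$. Then
\[
\frac cn\sum_T\lambda_Tf_T\ \sum_T|T|\lambda_Tf_T\le\E_\sQ X^2-\E_\sP X^2\le
C\Bigl(\dtv(\sP,\sQ)\sum(\sQ-\sP)_+\cosh X\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The middle term equals
$\sum_{T,T'}\lambda_T\lambda_{T'}f_Tf_{T'}(1-\Psi(|T|,|T'|))$, so the first
inequality follows from Lemma \ref{lem:psi}(iii). The middle term is also at most
$\sum(\sQ-\sP)_+X^2$. Apply the Cauchy-Schwarz inequality and $X^4\le24\cosh X$.
\end{proof}

\begin{lemma}\label{lem:exp}
(i) Let $f\in[-1,1]^\cA$ have constant sign, with $n\sum\pi(T)f_T^2\le D$. If
$m\le n'\le n$ and $P_{n'}(0)>0$, then
\[
\E\bigl[e^{\ip f{\bM[m]}}\bigm|W_{n'}=0\bigr]\le C_D\,e^{m\ip f\pi}.
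\]
(ii) For $s\ge0$, we have
$\rho_s:=n^{-1}\sum_{|T|>s}|T|\lambda_T\le Ce^{-cs\Lambda/n}$.
\end{lemma}

\begin{proof}
In \eqref{eq:rec}, take $x=1$ and real $v_T\ge-1$ of constant sign. Then $\nu_m$ is
monotone in $m$, and $v_T\nu_{m-|T|}\le v_T\nu_{m-1}$ for $|T|\le m$. By induction,
\begin{equation}\label{eq:subpoisson}
\E\,u^{\bM[m]}\le\exp\Bigl(\sum_T\pi(T)v_T(m-|T|+1)_+\Bigr).
\end{equation}

(i) We may assume $n'\ge2$. Cut the word of length $m$ into two halves. At most one
copy crosses the cut. Apply the Cauchy-Schwarz inequality, and then Lemma
\ref{lem:density} and \eqref{eq:subpoisson} to each half, with $u_T=e^{2f_T}$. The
result follows from $v_T=2f_T+O(f_T^2)$ and $\sum|T|\pi(T)\le1$.

(ii) We may assume $16n/\Lambda\le s\le n$. The members of size at most
$2n/\Lambda\le s/8$ contribute at least $\Lambda/2$ to $\Lambda$. By Lemma
\ref{lem:psi}(i), their $\pi$-mass is at least $c\Lambda/n$. Now $\rho_s$ is the
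probability that a given position of the cyclic word lies in a copy of a member of
size greater than $s$. If it does, one of the two blocks of length
$\lfloor s/2\rfloor$ that begin or end at this position contains no copy of a
member. Apply Lemma \ref{lem:density} and \eqref{eq:subpoisson} with $u=0$.
\end{proof}

\subsection{The order of the distance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $f$ \emph{admissible} if it satisfies the constraints in \eqref{eq:delta}.

We first prove \eqref{eq:rho}. If $\Lambda\le1$, then $f\equiv1$ is admissible and
$\delta=\Lambda\rho$. If $\Lambda>1$, then
$f_T:=\frac12\max(\Lambda^{-1/2},|T|/n)$ is admissible and $b_Tf_T=|T|/(2n)$, so
$\delta\ge\rho/2$. In the other direction, Lemma \ref{lem:exp}(ii) gives
\[
\delta^2\le\sum_T\lambda_Tb_T^2\le\frac\Lambda n\int_0^\infty\rho_s\,ds
\le\int_0^\infty\min(\rho,Ce^{-ct})\,dt\le C\rho\log(e/\rho).
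\]

We turn to \eqref{eq:main}. For bounded $n$ there are finitely many non-empty
families, and for each of them both $\delta$ and the distance are positive. So let
$n$ be large. Let $\eta\ge1$ be a constant that we choose below.

\emph{Case 1: $\Lambda\le64\eta^2$.} Here $\delta\asymp\Lambda\rho$. Take
$f\equiv1$. By \eqref{eq:factorial} and Lemma \ref{lem:psi}(ii),
\[
\|\sP-\sQ\|_f\le\sum_{r\ge2}\frac{C^r}{r!}\,r\rho\Lambda^{r-1}\le C\Lambda\rho .
\]
This gives the upper bound. It also gives
$\sum(\sQ-\sP)_+\cosh X\le C\Lambda\rho$, so the lower bound follows from Lemma
\ref{lem:var}.

\emph{Case 2: $\Lambda>64\eta^2$.} Call $T$ \emph{small} if
$|T|\le\eta n/\sqrt\Lambda$, and \emph{big} otherwise. Let $\Lambda_b$ be the sum of
$\lambda_T$ over the big members. By Lemma \ref{lem:exp}(ii),
\[
\Lambda_b\le\sqrt\Lambda\,\rho_{n/\sqrt\Lambda}\le\min(C,\Lambda/2).
\]
Let $\delta'$ be the maximum in \eqref{eq:delta} over the $f$ that vanish on big
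members. As $b_T=1$ for big $T$, we have $\delta\asymp\delta'+\Lambda_b$.

Small members have size at most $n/8$. By Lemma \ref{lem:psi}(i), for small $T$ and
for admissible $f$ that vanish on big members,
\begin{equation}\label{eq:means}
\lambda_T=\theta n\pi(T)+O(|T|\pi(T))\asymp n\pi(T),\qquad
\ip f\lambda=n\ip f\pi+O(1).
\end{equation}
The second estimate uses $\ip f\lambda\le\sqrt\Lambda\le\sqrt n$.

\emph{Big members.} Take $f=\Lambda^{-1/2}$ on the small members and zero elsewhere.
Let $\mathcal E$ be the event that $X\ge0$ and some big member occurs. By
independence, $\sQ(\mathcal E)\ge c\Lambda_b$. Given a copy of a big $T$ at a given
position, the other letters form a word conditioned on $W_{n-|T|}=0$. Also
$|T|\ip f\pi\ge c\eta$. By Lemma \ref{lem:exp}(i) and \eqref{eq:means}, the
conditional mean of $e^X$ is at most $Ce^{-c\eta}$. Hence
$\sP(\mathcal E)\le Ce^{-c\eta}\Lambda_b$. No constant so far in Case 2 depends on
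$\eta$. We fix $\eta$ so large that
\begin{equation}\label{eq:big}
\dtv(\sP,\sQ)\ge c\Lambda_b .
\end{equation}

\emph{Small members.} Let $\sP_s$ and $\sQ_s$ be the marginals on the small members.
Then
\[
\dtv(\sP_s,\sQ_s)\le\dtv(\sP,\sQ)\le\dtv(\sP_s,\sQ_s)+2\Lambda_b .
\]
By \eqref{eq:big}, it remains to show that $\dtv(\sP_s,\sQ_s)\asymp\delta'$. From
now on we work only with the family of small members.

Let $f_T:=\min(1,b_T/\delta')$ and $\sigma^2:=\sum\lambda_Tf_T^2$. Then
$\sum\lambda_Tb_Tf_T\ge\delta'\sigma^2$. If $\sigma>1$, the admissible vector
$f/\sigma$ would contradict the definition of $\delta'$. So $f$ is admissible, and
$\cB:=\{T:b_T\le\delta'\}$ satisfies
\[
\sum_{T\in\cB}\lambda_Tb_T^2\le\delta'^2,\qquad
\sum_{T\notin\cB}\lambda_Tb_T\le\delta' .
\]
Since $|T|\sqrt\Lambda/n\le\eta b_T$, condition \eqref{eq:hypb} holds with
$L=\Lambda$ and $\eps=C\delta'$. Condition \eqref{eq:hypa} holds, with a constant
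$D$, for $\pm f$ whenever $f$ is admissible. We claim that for every admissible $f$,
\begin{equation}\label{eq:weighted}
\sum(\sQ_s-\sP_s)_+\,e^{\pm X}\le C\delta' .
\end{equation}

If $\eps>\eps_0$, this follows from $\E_\sQ e^{\pm X}\le C$. Otherwise use
\[
(\sQ_s-\sP_s)_+\le|\sQ_s-e^{\theta nH}|+|e^{\theta nH}-\sP'|+(\sP'-\sP_s)_+ .
\]
By \eqref{eq:means} and \eqref{eq:small},
$\sum|\lambda_T-\theta n\pi(T)|\le C\eps$, so the first term contributes $O(\eps)$.
The second contributes $O(\eps)$ by Lemma \ref{lem:key} and \eqref{eq:means}. The
third is at most the law of $\bM[m]$ restricted to the event that a copy in the
cyclic word meets the last $n_0$ positions. Given such a copy of $T$ at a given
position, $\bM[m]$ counts the copies in a single block of length at least
$n-n_0-|T|$, inside a word conditioned on $W_{n-|T|}=0$. We have
$(n_0+|T|)\ip f\pi\le C$. By Lemma \ref{lem:exp}(i), the third term thus contributes
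at most $C\sum(n_0+|T|)\lambda_T/n\le C\eps$. This proves \eqref{eq:weighted}.

Taking $f=0$ in \eqref{eq:weighted} gives $\dtv(\sP_s,\sQ_s)\le C\delta'$. For the
lower bound, let $f$ be the average of a maximizer for $\delta'$ and the constant
vector $\Lambda^{-1/2}$. It is admissible, $\sum\lambda_Tf_T\ge\sqrt\Lambda/4$, and
$\sum|T|\lambda_Tf_T\ge n\delta'/(2\sqrt\Lambda)$. Lemma \ref{lem:var} and
\eqref{eq:weighted} give $c\delta'\le(\delta'\,\dtv(\sP_s,\sQ_s))^{1/2}$, as
required.
\end{proof}

\section{Families of trees of comparable sizes}\label{sec:comparable}

\begin{proof}[Proof of Theorem \ref{thm:comparable}]
Write $k=k_n$. The members that contain no other member form a non-nested family
$\cA^-$. Let $R$ be the total number of their copies, and $\Lambda:=\E R$. Every
member contains a member of $\cA^-$. So $k\Lambda/n\le\rho\le Dk\Lambda/n$, and
\eqref{eq:mu} gives $\mu_0\le\pi(\cA^-)\le C\Lambda/n$. Hence
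\begin{equation}\label{eq:comp}
\sqrt{\mu_0\mu_2}\le Dk\mu_0\le CD\rho .
\end{equation}
By Theorem \ref{thm:general}, (i) implies (ii). Since $\bN_{\cA_n}$ is a linear
function of $\bM_{\cA_n}$ with coefficients in $\mathbb N_0$, (ii) implies (iii).

Suppose that $\rho\ge\eta>0$ along a subsequence. Then $\Lambda\ge\eta$, and Lemma
\ref{lem:var} for $\cA^-$ gives
$\Var R\le\Lambda-ck\Lambda^2/n\le(1-c\eta/D)\Lambda$. A sum of coordinates of a
compound Poisson vector is compound Poisson, so Lemma \ref{lem:cp} excludes (iii).
\end{proof}

\begin{example}
The hypothesis on the sizes cannot be dropped. Fix $\cA=\{T_0\}\cup\cS_K$, with $K$
large and $\cS_K$ non-empty, and let $n\to\infty$. Then
$\rho\le C(|T_0|\pi(T_0)+1/a_K)$ and $\Var N_{T_0}(\gwn)\le Cn\pi(T_0)$. If $(Z_T)$
has law $\Po(n\mu)$, the corresponding count $\sum_TZ_TN_{T_0}(T)$ is asymptotically
normal, with variance at least
\[
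n\pi(\cS_K)\bigl(\E N_{T_0}(\gw_K)\bigr)^2\ge cn\pi(T_0)^2K/a_K .
\]
Take $T_0$ large, and then $K$ much larger. Then $\rho$ is arbitrarily small, while
the distance in (ii) is arbitrarily close to one by Chebyshev's inequality.
\end{example}

\subsection{All trees with sizes in an interval}

\begin{corollary}\label{cor:window}
Let $k=k_n\to\infty$ and $w=w_n\ge0$ be integers with $k+w\le n/3$. Let
$\cA_n:=\cS_k\cup\dots\cup\cS_{k+w}$. Then $\bN_{\cA_n}$ is within total variation
distance $o(1)$ of a compound Poisson law on $\mathbb N_0^{\cA_n}$ if and only if
$w=o(k)$. For $w\le k$,
\[
\dtv\bigl(\bM_{\cA_n},\Po(\theta n\mu)\bigr)\le C\,a_w/a_k ,
\]
which is of order $\sqrt{(w+1)/k}$ when the variance is finite.
\end{corollary}

\begin{proof}
The chain of Lemma \ref{lem:kernel} fails to return exactly when its first step
takes the size above $k+w$. So $\mu(T)=\pi(T)\tau_{k+w-|T|}$. For $w\le k$,
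\eqref{eq:spine} gives $k\mu_0\le Ca_w/a_k$, with a matching lower bound if
$w\ge h$. Theorem \ref{thm:general} gives the stated bound, which tends to zero if
$w=o(k)$.

Suppose that $w\ge\eta k$ along a subsequence, where $0<\eta<1$. The subfamily with
sizes in $[k,k+\eta k]$ has $\rho$ bounded away from zero, by \eqref{eq:comp}. By
Theorem \ref{thm:comparable}, this marginal of $\bN_{\cA_n}$ is not asymptotically
compound Poisson.
\end{proof}

\subsection{All possible fringe subtrees}

Let $K_n$ be the largest $k$ such that every possible tree of size at most $k$ is a
fringe subtree of $\gwn$. Cai and Devroye \cite{CD} found its growth for several
classes of offspring distributions by a coupon collector argument. The joint
approximation gives its distribution for every $\xi$ satisfying Condition
\ref{cond}.

\begin{corollary}
Let $d:=\min\{i\ge1:p_i>0\}$. Uniformly in $1\le k\le n/3$,
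\[
\Prob(K_n\ge k)=\prod_{k-d<j\le k}\ \prod_{T\in\cS_j}\bigl(1-e^{-n\pi(T)}\bigr)
+O(1/a_k).
\]
\end{corollary}

\begin{proof}
A proper fringe subtree of a possible tree $T$ has at most $|T|-d$ nodes. So the
possible trees with sizes in $(k-d,k]$ form a non-nested family, for which
$\mu_0\le C/(ka_k)$. Every smaller possible tree is a fringe subtree of a member, as
we may repeatedly add a new root and $d-1$ leaves. Thus $K_n\ge k$ if and only if
every member occurs. Apply Theorem \ref{thm:general}.
\end{proof}

\section{Irregular offspring distributions}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The idea is to make the tree choose between two regimes with different fringe
frequencies. We construct finitely supported laws $p^{(j)}$ with mean $1-2^{-j}$.
The first is $(p_0,p_1,p_2)=(2/3,1/6,1/6)$. Each stage moves mass from $0$ to new,
larger degrees.

Let $p:=p^{(j)}$ and $s:=2^{-j}$. Constants may depend on $j$. Let $\hat p$ be the
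exponential tilt of $p$ with mean one; it defines the same conditional trees as $p$.
Write $\pi_p$ and $\pi_{\hat p}$ for the two Galton-Watson laws. The mass
$\pi_p(\cS_k)$ decays exponentially, whereas $\pi_{\hat p}(\cS_k)\asymp k^{-3/2}$.
So there is a tree $T_j$ with $|T_j|\ge j$ and
\[
\pi_p(T_j)<\pi_{\hat p}(T_j)<\frac1{j|T_j|}.
\]

Let $n$ be a large multiple of $2^j$, and move mass $t\in[0,n^{-2}]$ from $0$ to
$sn$. The change in $p_0$ alters the probability of any word of length $n$ by a
factor $1+O(1/n)$. Let $Z_i(t)$ be the probability that $W_n=-1$ and exactly $i$
letters equal $sn$. Then $0<Z_0(t)\le e^{-cn}$, and $Z_1(t)\asymp t\sqrt n$ by the
local limit theorem. Also $\sum_{i\ge2}Z_i(t)\le(nt)^2\le t$. By continuity, we can
choose $t$ with $Z_0(t)=Z_1(t)$. Then $\gwn$ has $i=0$ or $i=1$ nodes of degree
$sn$, each with probability $1/2+o(1)$.

Given $i=0$, the other letters are, up to the above factor, independent with law
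$\hat p$ and conditioned on an event of probability of order $n^{-1/2}$. Given
$i=1$, the same holds with $p$. The number of copies of $T_j$ in a word with
independent letters has variance $O(n)$. By Chebyshev's inequality,
$N_{T_j}(\gwn)/n$ tends in probability to $\pi_{\hat p}(T_j)$ in the first case and
to $\pi_p(T_j)$ in the second. A Poisson variable divided by $n$ cannot stay near
two distinct values with non-vanishing probabilities. So we can fix
$n=n_j\ge j|T_j|$ such that the infimum of the distances to Poisson laws exceeds
$1/3$ and $\rho<1/j$.

The mean has grown by $tsn<s/2$. Move further mass from $0$ to a degree $d>n_j$ to
make the mean $1-s/2$. This defines $p^{(j+1)}$. As all means are below one, the
total mass moved in this and all later moves is at most $1/d$. These moves affect
$\gw_{n_j}$ only through $p_0$. So both strict inequalities persist if $d$ is large
enough. The limit law has mean one by monotone convergence.
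\end{proof}

\section{Open questions}

Theorem \ref{thm:general} measures a member by $\ell(T)$ rather than by its own
size. For nested families with widely different sizes, is the weaker condition
$\mu_0\sum_T|T|^2\mu(T)\to0$ already sufficient for Poisson approximation of
$\bM_\cA$? A first case to consider is $\cA=\cS_k\cup\cS_K$ with $K$ much larger
than $k$.

Theorem \ref{thm:counter} shows that Theorem \ref{thm:main} needs some regularity of
$\xi$. It would be interesting to characterize the offspring distributions for which
it holds, and in particular to treat the domain of attraction of the Cauchy law.

Finally, copies of non-fringe subtrees can overlap without being nested, so Lemma
\ref{lem:gf} does not apply to them directly. Is there a covering criterion for
their joint law?

\end{document}
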